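\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\xh}{\widehat{\mathbf{x}}_m}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\title{Nonlinear Compressed Sensing with Subgaussian\\
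Measurements via Convex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recovery guarantee of Goldstein and Wei for nonlinear compressed sensing
with non-Gaussian measurements can be proved without chaining, majorizing
measures or Talagrand's comparison theorem. An elementary argument shows that
the centered product of an observation and its sensing vector, however the two
depend on each other, is dominated in convex order by a multiple of the product
of a normal variable and an independent normal vector. The guarantee then
follows, with an explicit constant, from Gaussian concentration.

\medskip
\noindent\emph{Keywords:} single-index model, multiplier process, convex order,
decoupling, Gaussian mean width.

\noindent\emph{Math Subject Classification:} 60E15, 94A12.
\end{abstract}

\section{Introduction}

Suppose that an unknown unit vector $\bx\in\R^d$ is observed through $m$
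independent copies $(y_i,\ba_i)$ of a pair $(y,\ba)\in\R\times\R^d$ for which
\begin{equation}\label{eq:model}
E[y\,|\,\ba]=\theta(\dotp{\ba}{\bx}).
\end{equation}
The measurable function $\theta$ is unknown, the entries of $\ba$ are
independent copies of a centered variable $a$ of variance one, and prior
information on the signal is expressed by a closed set $K\subseteq\R^d$.

In \cite{PVY}, a multiple of $\bx$ is estimated under Gaussian sensing by
projecting the average of the vectors $y_i\ba_i$ onto $K$. Subgaussian sensing
with binary observations is treated in \cite{ALPV}. Goldstein and Wei \cite{GW}
allow both $a$ and $y$ to be subgaussian, and bound the error by a bias term
plus a term proportional to a Gaussian mean width; see \cite{GK} for related
bounds for the Lasso. The difficulty in this generality is that $y$ is unbounded
and depends on $\ba$. One cannot condition on $y$ without changing the law of
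$\ba$, and the product $y\ba$ is in general only subexponential.

In \cite{GW} this difficulty is met by generic chaining on two scales, following
\cite{Di}, and by Talagrand's majorizing measure theorem \cite{Ta}. The other
approaches known to us also rest on that theorem. Mendelson \cite{Me} bounds
general multiplier and product processes by chaining. Polarization, as used for
cross-covariances in \cite{CS}, transfers the work to a bound on the quadratic
process. The shortest approach, that of \cite{LMPV}, is to exhibit a process
with subgaussian increments and then quote Talagrand's theorem; compare
\cite{SCL} for nonlinear Gaussian measurements. Talagrand's theorem has recently
received new proofs \cite{Li,Za} and an extension to the convex order
\cite{vH}, which \cite{ST} derives very briefly from the original theorem. These
comparison results concern subgaussian vectors, so a further argument is needed
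to apply them to $y\ba$.

Here we prove the main theorem of \cite{GW} using none of these results. We
compare the single vector $y\ba$ with a product of independent Gaussians, in an
ordering that is preserved under independent sums. The dependence between $y$
and $\ba$ is removed by one application of the Cauchy--Schwarz inequality, and
the geometry of $K$ is never examined. The only theorem we quote is the
concentration inequality for Lipschitz functions of a normal vector.

Throughout, $g$ is a standard normal variable and $\bg$ is a standard normal
vector in $\R^d$ independent of $g$. We write $\|\cdot\|_2$ for the Euclidean
norm, $B_2^d$ and $\mathbb{S}^{d-1}$ for its unit ball and sphere,
$\|X\|_{L^p}=(E|X|^p)^{1/p}$, and $s_+=\max\{s,0\}$.

\subsection{Estimator and main result}

Set
\[
\bv_m=\frac1m\sum_{i=1}^m y_i\ba_i \qquad\text{and}\qquad \bv=E[y\ba].
\]
The estimator $\xh$ is any minimizer over $\bt\in K$ of
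\[
L_m(\bt)=\|\bt\|_2^2-2\dotp{\bv_m}{\bt},
\]
that is, any point of $K$ nearest to $\bv_m$. Its scale and bias are described by
\begin{equation}\label{eq:alpha}
\lambda=E[y\dotp{\ba}{\bx}] \qquad\text{and}\qquad
\alpha=\sup_{\bt\in B_2^d}\bigl|E[y\dotp{\ba}{\bt}]-\lambda\dotp{\bx}{\bt}\bigr|
=\|\bv-\lambda\bx\|_2 .
\end{equation}
The next three definitions agree with those of \cite{GW}.

\begin{definition}[Gaussian mean width]
For a bounded nonempty set $\T\subseteq\R^d$, let
$h_\T(\bz)=\sup_{\bt\in\T}\dotp{\bz}{\bt}$ and $\omega(\T)=Eh_\T(\bg)\ge0$.
The empty set is given width zero.
\end{definition}

\begin{definition}[$\psi_2$-norm]
A real random variable $X$ is subgaussian when
$\|X\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}\|X\|_{L^p}$ is finite.
\end{definition}

\begin{definition}[Descent cone]
For $\bz\in\R^d$, let $D(K,\bz)=\{\tau(\bt-\bz):\tau\ge0,\ \bt\in K\}$ and
$\T_{\bz}=D(K,\bz)\cap\mathbb{S}^{d-1}$.
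\end{definition}

\begin{theorem}[Goldstein and Wei]\label{thm:main}
In model \eqref{eq:model}, let $a$ and $y$ be subgaussian and let
$\lambda\bx\in K$. Assume that
\begin{equation}\label{eq:size}
m\ge\omega(\T_{\lambda\bx})^2 \qquad\text{or}\qquad m\ge\omega(\T_{\bx})^2 .
\end{equation}
Then for each $u\ge2$, with probability at least $1-2e^{-u}$, every minimizer
$\xh$ satisfies
\[
\|\xh-\lambda\bx\|_2\le 2\alpha
+C_0\bigl(\|a\|_{\psi_2}^2+\|y\|_{\psi_2}^2\bigr)
\frac{\omega(\T_{\lambda\bx})+u}{\sqrt m},
\]
where $C_0$ is an absolute constant. One may take $C_0=24000e$.
\end{theorem}

\begin{remark}
In \cite{GW} the probability is $1-4e^{-u}$ and $C_0$ is unspecified. The
statement there has the second condition in \eqref{eq:size}, while the proof
uses the first, which is presumably the one intended. We cover both, and make no
attempt to optimize constants. The bounds on $\alpha$ that \cite{GW} obtains by
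Stein's method are separate results, and combine with Theorem \ref{thm:main} as
they do there.
\end{remark}

Section \ref{sec:decouple} proves the comparison for a single measurement, and
Section \ref{sec:proof} deduces Theorem \ref{thm:main} under the first condition
in \eqref{eq:size}. The few extra lines needed for the second condition are in
Appendix \ref{app}.

\section{Decoupling via convex order}\label{sec:decouple}

All random vectors below have finite moments of every order, and all convex
functions are taken to be real valued and of at most polynomial growth. Every
expectation is therefore finite. We write $\bX\preceq\bW$ when
$EF(\bX)\le EF(\bW)$ for every such convex function $F$. This relation is
preserved by linear maps. Moreover, if each of the finite families $\{\bX_i\}$
and $\{\bW_i\}$ is independent, then
\begin{equation}\label{eq:sum}
\bX_i\preceq\bW_i \text{ for all } i \qquad\text{implies}\qquad
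\sum_i\bX_i\preceq\sum_i\bW_i .
\end{equation}
To see this, take the two families independent of each other and replace one
summand at a time, conditioning on the others.

\begin{theorem}[Decoupling]\label{thm:decouple}
Let the entries of $\ba$ be independent copies of a centered subgaussian
variable $a$, and let $y$ be any subgaussian variable on the same probability
space. Then
\[
y\ba-E[y\ba]\preceq\kappa\, g\,\bg, \qquad\text{where}\quad
\kappa=2000\,\|a\|_{\psi_2}\|y\|_{\psi_2}.
\]
\end{theorem}

The proof uses three short lemmas on the class $\cH$ of even convex functions
$H$ on $\R^d$ with $H(0)=0$. Such a function is nonnegative, $H(s\bz)$ is
nondecreasing in $|s|$, and
\begin{equation}\label{eq:convex}
H(s\bz\pm t\bw)\le sH(\bz)+tH(\bw) \qquad\text{for } s,t\ge0,\ s+t\le1 .
\end{equation}
The first lemma is the usual symmetrization argument.

\begin{lemma}[Symmetrization]\label{lem:sym}
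If $\bW$ is symmetric and $EH(\bX)\le2EH(\bW)$ for all $H\in\cH$, then
$\bX-E\bX\preceq4\bW$.
\end{lemma}

\begin{proof}
Let $F$ be convex. Subtracting a constant, assume $F(0)=0$, so that
$H(\bz)=(F(\bz)+F(-\bz))/2$ lies in $\cH$. Let $\bX'$ be an independent copy of
$\bX$. Jensen's inequality, \eqref{eq:convex} and the hypothesis for
$H(2\,\cdot)$ give
\begin{align*}
EF(\bX-E\bX)&\le EF(\bX-\bX')=EH(\bX-\bX')\le EH(2\bX)\\
&\le2EH(2\bW)\le EH(4\bW)=EF(4\bW). \qedhere
\end{align*}
\end{proof}

The second lemma exchanges a scalar factor for an independent normal one. Since
the bound is pointwise, the scalar may later depend on the vector it multiplies.

\begin{lemma}[Scalar factors]\label{lem:scalar}
For $H\in\cH$ define $\Hb\in\cH$ by $\Hb(\bz)=EH(g\bz)$, and let
$\rho(s)=\sqrt2\,e^{s^2}$. Then
\[
H(s\bz)\le\rho(s)\Hb(\bz) \qquad\text{for all } s\in\R,\ \bz\in\R^d .
\]
Moreover, $\|\rho(Y)\|_{L^2}\le2$ whenever $\|Y\|_{\psi_2}\le1/5$.
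\end{lemma}

\begin{proof}
By monotonicity $\Hb(\bz)\ge P[|g|\ge|s|]\,H(s\bz)$, and
\[
P[|g|\ge|s|]=\sqrt{\frac2\pi}\int_0^\infty e^{-(|s|+r)^2/2}\,dr
\ge\sqrt{\frac2\pi}\int_0^\infty e^{-s^2-r^2}\,dr=\frac1{\rho(s)} .
\]
For the second claim, the bounds $EY^{2k}\le(2k/25)^k$ and $k!\ge(k/e)^k$ yield
\[
E[\rho(Y)^2]=2\sum_{k\ge0}\frac{2^kEY^{2k}}{k!}
\le2\sum_{k\ge0}\Bigl(\frac{4e}{25}\Bigr)^k\le4 . \qedhere
\]
\end{proof}

Separating the two factors in Lemma \ref{lem:scalar} by Cauchy--Schwarz will
produce a second moment. The third lemma turns it back into a first moment, by a
variant of Fernique's rotation argument \cite{Fe}.

\begin{lemma}[Second moment]\label{lem:rotate}
For every $H\in\cH$ we have $\|H(\bg/5)\|_{L^2}\le EH(\bg)$.
\end{lemma}

\begin{proof}
Let $M=EH(\bg)$ and let $\bg'$ be an independent copy of $\bg$. The vectors
$\bU=(\bg+\bg')/\sqrt2$ and $\bV=(\bg-\bg')/\sqrt2$ are independent and standard
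normal, and
\[
\bg=\sqrt2\,\bU-\bg'=\sqrt2\,\bV+\bg' .
\]
The event $A=\{H(\bg')\le2M\}$ is independent of $\bg$, and $P[A]\ge1/2$ by
Markov's inequality. Apply \eqref{eq:convex} with $s=\sqrt2/5$ and $t=1/5$ to
each of the two expressions for $\bg$, and multiply the results, to obtain
\[
25\,H(\bg/5)^2\,\mathbf{1}_A
\le\bigl(\sqrt2\,H(\bU)+2M\bigr)\bigl(\sqrt2\,H(\bV)+2M\bigr).
\]
Taking expectations gives
$\frac{25}{2}E[H(\bg/5)^2]\le(\sqrt2+2)^2M^2\le\frac{25}{2}M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decouple}]
The claim is trivial if $\kappa=0$. Otherwise rescale so that
$\|a\|_{\psi_2}=\|y\|_{\psi_2}=1/5$, in which case $\kappa=80$.

In dimension one, Lemma \ref{lem:scalar} gives
$EH(a)\le E[\rho(a)]\,\Hb(1)\le2EH(g)$ for all $H\in\cH$. Hence $a\preceq4g$ by
Lemma \ref{lem:sym}, and summing over the coordinates with \eqref{eq:sum},
\begin{equation}\label{eq:a}
\ba\preceq4\bg .
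\end{equation}
Now let $H\in\cH$ be a function on $\R^d$. Then
\[
EH(y\ba)\le E\bigl[\rho(y)\Hb(\ba)\bigr]
\le2\|\Hb(\ba)\|_{L^2}
\le2\|\Hb(4\bg)\|_{L^2}
\le2E\Hb(20\bg)=2EH(20g\bg).
\]
The first two inequalities are Lemma \ref{lem:scalar} and Cauchy--Schwarz. The
third is \eqref{eq:a} for the convex function $\Hb^{\,2}$, and the fourth is
Lemma \ref{lem:rotate} for $\Hb(20\,\cdot)$. Lemma \ref{lem:sym} now gives
$y\ba-E[y\ba]\preceq80g\bg$.
\end{proof}

\begin{remark}
Symmetrization and term by term comparison of independent sums are classical;
see \cite[Chapters 4 and 6]{LT} and \cite[Chapter 3]{KW}. In particular
\eqref{eq:a} is well known up to its constant, and sharp one-dimensional forms
appear in \cite{DP,Zh}. We do not know of an earlier occurrence of Theorem
\ref{thm:decouple}. The product form of $y\ba$ matters in it, since
subexponential marginals alone admit no dimension-free comparison of this kind
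\cite{KC}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\beta=\|a\|_{\psi_2}^2+\|y\|_{\psi_2}^2$ and $C_1=3000e$. Theorem
\ref{thm:decouple} enters through the following bound, proved in Section
\ref{sec:conc}.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\T\subseteq\mathbb{S}^{d-1}$, $u\ge2$ and $m\ge\min\{\omega(\T)^2,u\}$.
With probability at least $1-e^{-u}$,
\[
\dotp{\bv_m-\bv}{\bt}\le C_1\beta\,\frac{\omega(\T)+u}{\sqrt m}
\qquad\text{for all } \bt\in\T .
\]
\end{lemma}

The passage from such a bound to the theorem is standard, and is in substance
the one in \cite{GW}. Let $\bw=\xh-\lambda\bx$. As $\lambda\bx\in K$,
\[
0\ge L_m(\xh)-L_m(\lambda\bx)=\|\bw\|_2^2-2\dotp{\bv_m-\lambda\bx}{\bw},
\]
and so, by \eqref{eq:alpha},
\begin{equation}\label{eq:basic}
\|\bw\|_2^2\le2\alpha\|\bw\|_2+2\dotp{\bv_m-\bv}{\bw}.
\end{equation}
There is nothing to prove when $\bw=0$. Otherwise
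$\bw/\|\bw\|_2\in\T_{\lambda\bx}$. Dividing \eqref{eq:basic} by $\|\bw\|_2$ and
applying Lemma \ref{lem:conc} to $\T_{\lambda\bx}$ proves the bound of Theorem
\ref{thm:main}, with constant $2C_1$ and probability at least $1-e^{-u}$,
whenever $m\ge\omega(\T_{\lambda\bx})^2$ or $m\ge u$.

\subsection{Preliminaries}

We use Gaussian concentration in the following form.

\begin{proposition}[Theorem 5.6 of \cite{BLM}]\label{prop:gauss}
If $X$ is a $1$-Lipschitz function of a standard normal vector, then
$P[X-EX\ge r]\le e^{-r^2/2}$ for all $r>0$.
\end{proposition}

For $u\ge2$, integrating this tail and using $\Gamma(s+1)\le s^s$ for $s\ge1$
gives
\[
E[(X-EX)_+^u]\le\int_0^\infty ur^{u-1}e^{-r^2/2}\,dr
=2^{u/2}\Gamma(u/2+1)\le u^{u/2}.
\]
Consequently, if $EX\ge0$,
\begin{equation}\label{eq:moment}
\|X_+\|_{L^u}\le EX+\sqrt u .
\end{equation}

\subsection{Proving Lemma \ref{lem:conc} via decoupling}\label{sec:conc}

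We may assume that $\T$ is nonempty. Then $h_\T$ is convex, positively
homogeneous and $1$-Lipschitz, and in particular measurable. Let $(g_i,\bg_i)$
be independent copies of $(g,\bg)$, independent of $\bg$. By Theorem
\ref{thm:decouple} and \eqref{eq:sum},
\[
\bv_m-\bv\preceq\frac\kappa m\sum_{i=1}^m g_i\bg_i
\stackrel{d}{=}\frac\kappa m\,R\,\bg,
\qquad\text{where}\quad R=\Bigl(\sum_{i=1}^m g_i^2\Bigr)^{1/2};
\]
the equality in law follows by conditioning on $g_1,\dots,g_m$. Test this
relation against the convex function $(h_\T)_+^u$. The variable $R$ is
independent of $\bg$ and has $ER\le\sqrt m$, so \eqref{eq:moment}, applied to
$R$ and to $h_\T(\bg)$, yields
\begin{equation}\label{eq:final}
\|h_\T(\bv_m-\bv)_+\|_{L^u}
\le\frac\kappa m\,\|R\|_{L^u}\,\|h_\T(\bg)_+\|_{L^u}
\le\frac\kappa m\bigl(\sqrt m+\sqrt u\bigr)\bigl(\omega(\T)+\sqrt u\bigr).
\end{equation}
The product of the last two brackets is at most $\sqrt m\,(\omega(\T)+3u)$ if
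$\omega(\T)\le\sqrt m$, and at most $2\sqrt m\,(\omega(\T)+u)$ if $u\le m$.
Since $\kappa\le1000\beta$, the right side of \eqref{eq:final} is in both cases
at most $3000\beta(\omega(\T)+u)/\sqrt m$. By Markov's inequality, a nonnegative
variable exceeds $e$ times its $L^u$ norm with probability at most $e^{-u}$.
This proves the lemma. \qed

\appendix
\section{Additional proofs}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:main} when $m\ge\omega(\T_{\bx})^2$]
Section \ref{sec:proof} covers $u\le m$, so let $u>m$. The sets $\T_{\bx}$ and
$\{\bx,-\bx\}$ both have width at most $\sqrt m\le u$. Applying Lemma
\ref{lem:conc} to each, with probability at least $1-2e^{-u}$ we have
\[
\dotp{\bv_m-\bv}{\bt}\le B:=\frac{2C_1\beta u}{\sqrt m}
\qquad\text{for all } \bt\in\T_{\bx}\cup\{\bx,-\bx\}.
\]
Put $b=|1-\lambda|$. Since $\bw=(\xh-\bx)+(1-\lambda)\bx$ and
$\xh-\bx\in D(K,\bx)$, on this event
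\[
\dotp{\bv_m-\bv}{\bw}\le B(\|\xh-\bx\|_2+b)\le B(\|\bw\|_2+2b).
\]
By \eqref{eq:basic}, either $\|\bw\|_2\le2b$ or $\|\bw\|_2\le2\alpha+4B$. Now
$|\lambda|\le\|y\|_{L^2}\le\sqrt2\,\|y\|_{\psi_2}$ and
$1=Ea^2\le2\|a\|_{\psi_2}^2$, so
\[
b\le1+\sqrt2\,\|y\|_{\psi_2}\le\tfrac32+\|y\|_{\psi_2}^2\le3\beta\le B .
\]
Hence $\|\bw\|_2\le2\alpha+4B$ in both cases, which gives the theorem with
$C_0=8C_1=24000e$.
\end{proof}

\end{document}
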